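\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Cheap vortices with core energy linear in doping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The phase fluctuation picture of the pseudogap requires $hc/2e$ vortices whose core energy is comparable to $T_c\sim xt$. In the SU(2) theory of the $t$-$J$ model, the original estimate for the vortex with a staggered flux core is of order $J\sqrt{x}$. A cost linear in $x$ has since been argued for but not derived. We prove, in the zero temperature SU(2) mean field theory on the lattice, that the core energy is at most a constant times $x(t+J)$. The nodal fermions are treated without approximation and all three constraints hold on every site. The result covers any ratio of pairing to hopping, including the $\pi$-flux limit. Orbital currents appear in the core, but the vortex is cheap whether or not they are strong.
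\end{abstract}

\maketitle

Two energy scales separate when a cuprate is underdoped. The exchange $J$ binds the spins into singlets and survives in the Mott insulator. The superfluid stiffness is of order $xt$, where $x$ is the hole concentration and $t$ the hopping, and this scale limits $T_c$ \cite{EK}. It is tempting to regard the pseudogap state simply as a superconductor without phase coherence. Lee has stressed that more is needed \cite{Lee}. Coherence is lost through vortices. If each core cost an energy $J$, vortices would stay rare far above $T_c$ and transport would look like flux flow, which is not what is seen. The core energy $E_c$ must therefore shrink with $T_c$, that is, linearly in $x$.

What is known about $E_c$? The first estimates came from the U(1) slave boson theory. There the $hc/2e$ vortex destroys the spinon pairing in its core and costs $J$, so that the $hc/e$ vortex is favored at small $x$ \cite{Sachdev,NL}.

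A second proposal, due to Lee and Wen \cite{LW}, uses the two bosons of the SU(2) theory \cite{WL}. Only one of them winds, the core is in the staggered flux state, and half a quantum of internal gauge flux spreads over a radius $1/x$. Apart from logarithms of order $xt$, a core of radius $\ell_c$ was estimated to cost $Jx^{3/2}\ell_c^2$, with $\ell_c$ no smaller than $x^{-1/2}$ \cite{LW,KLW}. This gives $E_c\sim J\sqrt{x}$, and $E_c/T_c$ still diverges as $x\to0$. Numerical mean field solutions confirm the staggered currents at particular dopings \cite{WHL}.

Finally, several authors have expected the linear law. Ioffe and Millis argued for it from the presence of a nearby ordered state \cite{IM}. Honerkamp and Lee built it into a generalized XY model \cite{HL}, using the variational energies of Ivanov and Lee \cite{IL}. Those numbers multiply a bulk energy difference by a core area and omit the cost of joining the core to the superconductor. Recent work on vortices in the doped $\pi$-flux state replaces the fermions by a local action for the gauge field \cite{ZS,Pandey}. None of these treatments bounds the energy of a vortex with the gapless fermions and the constraints kept. That is what we do here.

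Let us state the theory. We take the mean field Hamiltonian of Ref.~\cite{LW} at $T=0$, with condensed bosons and with numerical factors absorbed into $t$ and $J$. The lattice constant and $\hbar c/e$ are set to 1. The variables are $2\times2$ matrices $U_{ij}=U_{ji}^\dagger$ on nearest neighbor bonds, a complex doublet $b_i$ on each site, and the one-body density matrix $0\le\Gamma\le1$ of the doublet $(f_{i\uparrow},f^\dagger_{i\downarrow})$. The grand potential is
\begin{equation}
\Omega=J\,{\rm Tr}\,U\Gamma+t\sum_{i,j}e^{iA_{ij}}b_i^\dagger U_{ij}b_j-\mu\sum_i b_i^\dagger b_i+\tilde J\sum_{\langle ij\rangle}{\rm tr}\,U_{ij}^\dagger U_{ij},
\label{Omega}
\end{equation}
where $\tilde J\propto J$, $A_{ij}=\int_j^i{\bf A}\cdot d{\bf l}$, and tr is the $2\times2$ trace. On every site we require
\begin{equation}
{\rm tr}\,\tau_a\Gamma_{ii}+b_i^\dagger\tau_ab_i=0,\qquad a=1,2,3.
\label{con}
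\end{equation}
Any $\Gamma$ obeying Eq.~(\ref{con}) gives an upper bound on the mean field energy at given $U$ and $b$.

The uniform superconductor has $b^0=(\sqrt x,0)$ and $U^0_{ij}=-\chi\tau_3+\sigma_{ij}\Delta\tau_1$, with $\sigma_{ij}=1$ on horizontal and $-1$ on vertical bonds. Its density matrix $\Gamma^0$ fills the negative levels of $h^0=U^0+m\tau_3$, where
\begin{equation}
h^0(k)=[m-2\chi(\cos k_x+\cos k_y)]\tau_3+2\Delta(\cos k_x-\cos k_y)\tau_1
\end{equation}
has eigenvalues $\pm E_k$. The self-consistent solution approaches the $\pi$-flux point $\chi=\Delta$ as $x\to0$ \cite{KL}, while Lee and Wen keep $\Delta\ne\chi$. To cover both, we allow any $\chi$ and $\Delta$ in a fixed interval $[c_0,1/c_0]$. Constants $C$, and those implied by $\lesssim$ and $O(\cdot)$, depend only on $c_0$.

Write $\int_k$ for the zone average. The constraint reads $x=\int_k[m-2\chi(\cos k_x+\cos k_y)]/E_k$. The right side vanishes at $m=0$, and its $m$ derivative $\int_k4\Delta^2(\cos k_x-\cos k_y)^2/E_k^3$ is bounded below. Hence $0<m\lesssim x$. Stationarity in $b$ gives $\mu=Jm-4\chi t$. A uniform ${\bf A}$ costs $2\rho_0A^2$ per site, where $\rho_0=\chi xt/2$ is the bare stiffness of the pair phase.

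The property of this state which we shall use is that $U^0$ commutes with $Q_j=(-1)^j\tau_2$, where $(-1)^j$ is the sublattice sign. The eigenvectors of $Q_j$ are $v_\pm(j)=(1,\pm i(-1)^j)/\sqrt2$, and
\begin{equation}
U^0_{ij}v_\pm(j)=[-\chi\pm i(-1)^j\sigma_{ij}\Delta]\,v_\pm(i).
\label{sf}
\end{equation}
Each component of $b=\beta_+v_++\beta_-v_-$ thus hops in a staggered flux. The pair amplitude is proportional to $\beta_+\beta_-$, and the staggered orbital current to $t\Delta(|\beta_+|^2-|\beta_-|^2)$.

We now write down the vortex. Take polar coordinates $(r,\phi)$ about a lattice site, with $\phi=0$ at that site. Fix a smooth function $w(u)$ which rises from 0 for $u\le1$ to 1 for $u\ge2$. Set
\begin{equation}
{\bf A}=\tfrac12w(r/R)\nabla\phi,\qquad{\bf a}=\tfrac12w(r/\lambda)\nabla\phi,\qquad U_{ij}=e^{ia_{ij}Q_i}U^0_{ij},
\label{links}
\end{equation}
with $a_{ij}=\int_j^i{\bf a}\cdot d{\bf l}$, and
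\begin{equation}
\beta_+=\sqrt{x/2}\,f_+e^{i\phi},\quad\beta_-=\sqrt{x/2}\,f_-,\qquad f_+=\min(r/\xi,1),\quad f_-=\min\big(\max(r,\ell)/\xi,1\big).
\label{bosons}
\end{equation}
The pair phase winds by $2\pi$. The magnetic flux is $hc/2e$, spread over a radius $R$ which serves as the usual outer cutoff. Beyond $2\max(R,\lambda)$, the fields $U$, $b$ and ${\bf A}$ are locally gauge equivalent to the uniform state. The last term of Eq.~(\ref{Omega}) is unchanged on every bond.

The winding of one component and the wide flux tube come from Ref.~\cite{LW}. Depletion of the condensate in the core occurs in Refs.~\cite{FT,IM}. Here both components are depleted together inside $\xi$, and they differ only inside a smaller radius $\ell$. Let $\Omega_v$ be the excess of $\Omega$ over the uniform state, summed over a centered square whose size tends to infinity. Our result is the following.

\medskip
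\noindent{\bf Theorem.} {\it Let $x$ be sufficiently small, $x^{-1/2}\le\lambda\le1/x$, $1\le\xi\le\min(\lambda,R)$ and $0\le\ell\le\xi$. For the fields (\ref{links}) and (\ref{bosons}) there is a density matrix $\Gamma$ which obeys Eq.~(\ref{con}) on every site and gives
\begin{equation}
\Omega_v\le\pi\rho_0\ln\frac{R\lambda}{\xi^2}+C\left[xt+J\left(\frac1\lambda+x^2\xi^2+\frac{x\ell^4}{\xi^2}\right)\right].
\label{main}
\end{equation}
In particular, for $\lambda=1/x$, $\xi=x^{-1/2}$ and $\ell\le x^{-1/4}$,}
\begin{equation}
E_c\equiv\Omega_v-\pi\rho_0\ln R\le Cx(t+J).
\label{Ec}
\end{equation}
\medskip

Not even a logarithm of $x$ survives in Eq.~(\ref{Ec}). The internal superflow between $\xi$ and $\lambda$ costs $\pi\rho_0\ln(\lambda/\xi)$, the wide core saves $\pi\rho_0\ln\xi$, and the two cancel when $\lambda=\xi^2$. The proof has four parts.

\begin{enumerate}
\item The constraint is used to split $\Omega$ into a boson part and the energy of a trial Hamiltonian $h$. The boson part gives the logarithm.
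\item The filled sea of $h$ costs only $O(J/\lambda)$.
\item Its density matrix is locally close to the uniform one.
\item The remaining violation of Eq.~(\ref{con}) is removed exactly, at a cost which is mostly quadratic in the violation.
\end{enumerate}

We begin with the bosons. Define $N_j=e^{i\phi_jQ_j}\tau_3$ and $h=U+mN$. Note that $h$ is real and symmetric. When Eq.~(\ref{con}) holds, ${\rm tr}\,N_j\Gamma_{jj}=-b_j^\dagger N_jb_j$. Together with Eq.~(\ref{sf}) this gives $\Omega=J\,{\rm Tr}\,h\Gamma+\Omega_b+{\rm const}$, where
\begin{align}
\Omega_b={}&t\chi\sum_{\pm}\sum_{\langle ij\rangle}\big|\beta_\pm(i)-e^{i(A\pm a)_{ij}}\beta_\pm(j)\big|^2+Jm\sum_jb_j^\dagger(N_j-1)b_j\nonumber\\
&-2t\Delta\sum_\pm\sum_{\langle ij\rangle}(\pm)(-1)^j\sigma_{ij}\,{\rm Im}\big[\bar\beta_\pm(i)e^{i(A\pm a)_{ij}}\beta_\pm(j)\big].
\end{align}
In the uniform state $\Omega_b=0$. In the vortex the second term is not positive. The third vanishes, because a $90^\circ$ rotation about the origin reverses $\sigma_{ij}$ and leaves the other factors unchanged.

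In the first term, the $O(\xi^2)$ bonds which meet the disc $r\le\xi$ each give $O(xt/\xi^2)$. On any other bond, let $u$ and $v$ be the line integrals of $\nabla\phi-2{\bf A}$ and $\nabla\phi-2{\bf a}$. The two phase differences are $(u\pm v)/2$ up to sign, so the bond gives at most $t\chi x(u^2+v^2)/4$. Replacing sums by integrals makes an error $O(r^{-3})$ per bond. Therefore $\sum u^2=2\pi\ln(R/\xi)+O(1)$ and $\sum v^2=2\pi\ln(\lambda/\xi)+O(1)$, and
\begin{equation}
\Omega_b\le\pi\rho_0\ln(R\lambda/\xi^2)+Cxt.
\label{Ob}
\end{equation}

Next we turn to the fermions. We shall need the decay of the uniform Green function $G=(h^0-i\omega)^{-1}$, $\omega>0$. With $s=1+|j-i|$,
\begin{equation}
\|G_{ij}\|\lesssim\frac{1}{s(1+\omega s)^2}\quad(j\ne i),\qquad\|G_{ii}\|\lesssim\frac1{1+\omega},\qquad\|G^{\rm odd}_{ij}\|\lesssim\frac{m}{\omega s}\quad(j\ne i),
\label{G}
\end{equation}
where $G^{\rm odd}=(G-QGQ)/2$.

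To see this, note that $E_k$ is comparable to the distance from the nearest of the four nodes. For $\omega\le1$ the $n$th derivative of $G(k)$ is $O((E_k+\omega)^{-1-n})$, and for $\omega\ge1$, $n\ge1$ it is $O(\omega^{-2})$. Three integrations by parts give $\|G_{ij}\|\lesssim s^{-3}\omega^{-2}$. Smoothly cutting out discs of radius $1/s$ about the nodes, and integrating by parts twice outside them, gives $\|G_{ij}\|\lesssim1/s$. These imply the first bound, and the second follows from $\int_k1/E_k\lesssim1$. Conjugation by $Q$ sends $m$ to $-m$, so $G^{\rm odd}=-\frac12\int_{-m}^mG\tau_3G\,dm'$, with $G$ evaluated at $m'$. One integration by parts gives the third bound.

We compare $h$ with $h^0$ in a gauge adapted to each site, a device familiar from magnetic perturbation theory \cite{Nenciu}. Fix a site $i$ and let $\hat r=1+r_i$. Call $i$ near if $r_i\le5\lambda$ and far otherwise. Set $D=\lambda$ for near sites and $D=r_i/2$ for far sites, so that $\hat r\lesssim D$ always. Define
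\begin{equation}
\alpha(y)=\tfrac12\phi_i+\int_i^y{\bf a}\cdot d{\bf l},\qquad g_j=e^{i\alpha_jQ_j},
\label{gauge}
\end{equation}
with the integral along the straight segment. Then $g^{-1}hg=h^0+W$, where
\begin{equation}
W_{jk}=(e^{i\tilde a_{jk}Q_j}-1)U^0_{jk},\qquad W_{jj}=m(e^{i\theta_jQ_j}-1)\tau_3.
\end{equation}
Here $\theta=\phi-2\alpha$, and $\tilde{\bf a}(i+y)=\hat z\times y\int_0^1uF(i+uy)\,du$ is the radial gauge potential of $F=\nabla\times{\bf a}$. The $n$th derivatives of $F$ are $O(\lambda^{-2-n})$. For a far site, $W=0$ within distance $D+1$ of $i$. For a near site, within the same distance, $|\tilde a|\lesssim s/\lambda^2$ and $|e^{i\theta}-1|\lesssim\min(1,s/\hat r)$.

Let $\zeta$ be a radial cutoff about $i$, falling linearly from 1 at distance $D/2$ to 0 at distance $D$. Put $Y=W\zeta+[h^0,\zeta]$. Since $m\lesssim1/\lambda$,
\begin{equation}
\|Y_{jk}\|\lesssim D^{-1}\min(1,s/\hat r),
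\label{Y}
\end{equation}
and $Y_{jk}=0$ unless $|j-k|\le1$ and $|j-i|\le D+1$. Let $G'=(h^0+W-i\omega)^{-1}$, and let $P$ project on $i$, or on $i$ and its four neighbors. We have $(h^0+W-i\omega)\zeta GP=P+YGP$. Using this relation and the adjoint of the same relation at $-\omega$, we obtain the exact identity
\begin{equation}
P(G'-G)P=-PG\zeta YGP+PGY^\dagger G'YGP.
\label{id}
\end{equation}
The only information about the vortex spectrum which we shall need is $\|G'\|\le1/\omega$.

Consider the filled sea $\Gamma'=(1-{\rm sgn}\,h)/2$, with ${\rm sgn}\,0=0$. Its energy on site $i$ is $\epsilon_i={\rm tr}(h\Gamma')_{ii}=-\frac12{\rm tr}\,|h|_{ii}$. From $|E|=\frac2\pi\int_0^\infty[1-\omega\,{\rm Im}(E-i\omega)^{-1}]\,d\omega$, the difference from the uniform value $\epsilon^0$ is
\begin{equation}
\epsilon_i-\epsilon^0=\frac1\pi\int_0^\infty\omega\,{\rm Im}\,{\rm tr}(G'-G)_{ii}\,d\omega.
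\end{equation}
In our gauge no element of $Y$ touches site $i$, so $G_{ii}$ does not enter Eq.~(\ref{id}). For $j\ne i$, Eq.~(\ref{G}) gives $\int\|G_{ij}\|^2d\omega\lesssim s^{-3}$ and $\int\omega\|G_{ij}\|^2d\omega\lesssim s^{-4}$. The last term of Eq.~(\ref{id}) therefore contributes at most
\[
CD^{-2}\sum_j\min(1,s/\hat r)^2s^{-3}\lesssim\frac1{D^2\hat r}.
\]
The part of the first term which contains $[h^0,\zeta]$ contributes $O(D^{-3})$.

This leaves the term linear in $W$, at near sites only. The horizontal and vertical reflections through $i$ preserve $h^0$, $Q$ and $\zeta$. We may thus replace $W$ by its average $\overline W$ over the four operations which they generate.

On bonds, the flux changes sign under each reflection. The average of $\tilde{\bf a}$ is then the radial potential of the part of $F(i+y)$ which is odd in both $y_1$ and $y_2$, and that part is $O(|y|^2/\lambda^4)$. Including the terms of order $\tilde a^2$, we find $\|\overline W_{jk}\|\lesssim s^3/\lambda^4$. The bonds contribute $\lesssim\sum_js^{-1}\lambda^{-4}\lesssim\lambda^{-3}$.

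On sites, the first and second derivatives of $\theta$ are $O(1/\hat r)$ and $O(1/\hat r^2)$ for $|y|\le r_i/2$. The average removes the linear term, so $\|\overline W_{jj}\|\lesssim m\min(1,s^2/\hat r^2)$. Moreover $\overline W_{jj}$ is odd under $Q$, so the trace vanishes unless one of the two Green functions is $G^{\rm odd}$. By Eq.~(\ref{G}), $\int\omega\|G_{ij}\|\,\|G^{\rm odd}_{ji}\|\,d\omega\lesssim ms^{-3}$. The sites contribute $\lesssim m^2\sum_j\min(1,s^2/\hat r^2)s^{-3}\lesssim m^2/\hat r$. Altogether
\begin{equation}
|\epsilon_i-\epsilon^0|\lesssim\frac1{D^2\hat r},\qquad\sum_i|\epsilon_i-\epsilon^0|\lesssim\frac1\lambda.
\label{sea}
\end{equation}

The same identity controls the density matrix, since $g^{-1}\Gamma'g=\frac12-\frac1\pi\int_0^\infty{\rm Re}\,G'\,d\omega$. Let $P$ now include the neighbors of $i$, and set
\[
\omega_0=D^{-2},\qquad\eta_i=\frac{\ln D}{D\hat r}.
\]
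Equations (\ref{G}), (\ref{Y}) and (\ref{id}) give
\begin{equation}
\int_{\omega_0}^\infty\|P(G'-G)P\|\,d\omega\lesssim\frac1D\sum_j\frac{\min(1,s/\hat r)}{s^3}+\frac{\ln D}{D^2}\sum_j\frac{\min(1,s/\hat r)^2}{s^2}\lesssim\eta_i,
\label{high}
\end{equation}
where the sums run over $s\lesssim D$. For low frequencies we use the operator inequality
\[
\Big|\int_0^{\omega_0}{\rm Re}\,G'\,d\omega\Big|\le2\omega_0\int_{\omega_0}^\infty{\rm Im}\,G'\,\frac{d\omega}\omega.
\]
It follows from $\arctan(1/y)\le2\arctan(y)/y$ with $y=|E|/\omega_0$. Between two factors of $P$, replacing $G'$ by $G$ on the right costs $O(\eta_i)$ by Eq.~(\ref{high}). What remains is $\lesssim\omega_0\int_k1/E_k\lesssim\eta_i$, and this also bounds the low frequency part of $\Gamma^0$. Undoing the gauge transformation, we have for every site $j$ and neighbor $k$
\begin{equation}
\Gamma'_{jj}=\tfrac12-\tfrac x2N_j+O(\eta_j),\qquad\Gamma'_{jk}=e^{ia_{jk}Q_j}\Gamma^0_{jk}+O(\eta_j).
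\label{local}
\end{equation}
Note that $\sum_j\eta_j^2\lesssim\lambda^{-2}\ln^3\lambda\lesssim1/\lambda$. Also $r\eta\to0$ at infinity, so the boundary terms produced when we rearrange traces below vanish in the limit.

It remains to satisfy the constraint. Call a real combination of $\tau_1$ and $\tau_3$ planar. Since $\Gamma'$ is real, the traceless part $n_j$ of $\Gamma'_{jj}$ is planar. Equation (\ref{con}) demands instead the traceless part of $-b_jb_j^\dagger$, which is
\begin{equation}
n_j^*-\tfrac x4(f_+^2-f_-^2)Q_j,\qquad n^*_j=-\tfrac x2f_+f_-N_j.
\label{target}
\end{equation}
A correction with cost linear in $n^*-n$ would be too expensive. A unitary rotation of the sea has a quadratic cost, but at $\pi$ flux it cannot change certain isospin components near $(\pi,0)$ and $(0,\pi)$, which are conserved. We therefore first average these components away, then rotate, and pay a linear cost only for what is left.

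Let $d=(1,1)$. Define the covariant shift $(S\psi)_j=e^{ia_{j,j-d}Q_j}\psi_{j-d}$, which is real and orthogonal, and the average
\begin{equation}
{\cal M}X=\tfrac14\big(SXS^{-1}+2X+S^{-1}XS\big).
\end{equation}
Then $\bar\Gamma={\cal M}\Gamma'$ is a real density matrix, and ${\rm Tr}\,h\bar\Gamma={\rm Tr}\,({\cal M}h)\Gamma'$. For $r>2\lambda+3$ we have $S^{\pm1}hS^{\mp1}=h$. Inside that radius, conjugation by $S^{\pm1}$ changes each link phase by the flux $\Phi_\pm=O(\lambda^{-2})$ through a parallelogram, and it changes $mN_j$ by $O(m/\hat r)$. Both changes are $O(\eta_j)$.

The two parallelograms are oppositely oriented, so $\Phi_++\Phi_-=O(\lambda^{-3})$. Thus ${\cal M}h-h$ is $O(\lambda^{-3})$ on $O(\lambda^2)$ bonds. On sites it is traceless and $O(m/\hat r^2)$, and it multiplies $\|n_j\|\lesssim\lambda^{-1}\ln\lambda$. We conclude that
\begin{equation}
{\rm Tr}\,h(\bar\Gamma-\Gamma')\lesssim1/\lambda.
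\label{avg}
\end{equation}
The bond elements of $\bar\Gamma$ still obey Eq.~(\ref{local}). The bond elements of $[\bar\Gamma,h]$ are $O(\eta_j)$, because $S^{\pm1}\Gamma'S^{\mp1}$ commutes with $S^{\pm1}hS^{\mp1}$.

Now for the rotation, which we first construct in the uniform state. There $\Gamma^0_{jk}=\gamma=p\tau_3\mp q\tau_1$, with the upper sign on horizontal bonds. At $m=0$,
\[
p=\frac\chi2\int_k\frac{(\cos k_x+\cos k_y)^2}{E_k},\qquad q=\frac\Delta2\int_k\frac{(\cos k_x-\cos k_y)^2}{E_k}.
\]
By continuity both stay away from zero for small $m$, and $\vartheta=\arctan(q/p)$ stays away from $0$ and $\pi/2$.

Represent a planar matrix by a complex number, $Z=({\rm Re}\,z+i\tau_2\,{\rm Im}\,z)\tau_3$. Take a generator on one bond, $K_{jk}=-K_{kj}^T=\frac12Z\gamma^{-1}$. The on-site blocks of $[K,\Gamma^0]$ are $Z$ at $j$ and $-\gamma^{-1}Z\gamma$ at $k$, that is, $z$ and $-e^{\pm2i\vartheta}\bar z$. Combine two such generators so that they cancel at the intermediate site. The path which goes first horizontally and then vertically adds $z_1$ at $j$ and $-e^{-4i\vartheta}z_1$ at $j+d$. The other path adds $z_2$ and $-e^{4i\vartheta}z_2$. With
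\begin{equation}
z_1=\frac{z}{1-e^{-4i\vartheta}},\qquad z_2=\frac z{1-e^{4i\vartheta}},
\label{paths}
\end{equation}
the total is $z$ at both ends of the diagonal and zero elsewhere. The generator has norm $O(|z|)$, and nothing is singular at the $\pi$-flux point $\vartheta=\pi/4$.

In the vortex, define the planar on-site fields
\begin{equation}
B=2n^*-{\cal M}n^*-n,\qquad X=\tfrac14(B+S^{-1}BS),
\end{equation}
so that $X+SXS^{-1}={\cal M}B$. For $r>\xi+2$, the covariant second difference $(1-{\cal M})n^*$ is $O(x/r^2)$, and it vanishes for $r>2\lambda+3$. With Eq.~(\ref{local}) this shows that $\|B_j\|\lesssim\eta_j$ for $r>\xi+2$, while $\|B_j\|\lesssim\eta_j+x$ inside. Hence
\begin{equation}
\sum_j\big(\|B_j\|^2+\eta_j^2\big)\lesssim\delta\equiv\frac1\lambda+x^2\xi^2.
\end{equation}

For each $j$, pass to the gauge (\ref{gauge}) attached to $j$ and use the generator (\ref{paths}) with $Z=g_j^{-1}X_jg_j$. In that gauge the four bond elements of $\bar\Gamma$ are $\gamma+O(\eta_j)$. Since $\alpha_{j+d}-\alpha_j=a_{j+d,j}$, the generator adds $X_j$ at $j$ and $(SXS^{-1})_{j+d}$ at $j+d$, with errors $O(\|X_j\|\eta_j)$ on the plaquette. Let $K$ be the sum of these generators in the original gauge. It is real and antisymmetric, with ${\rm Tr}\,K^TK\lesssim\delta$. Put
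\[
\Gamma''=e^K\bar\Gamma e^{-K}.
\]
By Taylor's formula, $\Gamma''-\bar\Gamma-[K,\bar\Gamma]$ has trace norm at most $2\,{\rm Tr}\,K^TK$. The first order change of energy is ${\rm Tr}\,K[\bar\Gamma,h]\lesssim\sum_j\|X_j\|\eta_j$. Therefore
\begin{equation}
{\rm Tr}\,h(\Gamma''-\bar\Gamma)\lesssim\delta.
\label{rot}
\end{equation}

Up to errors whose norms sum to $O(\delta)$, the traceless part of $\Gamma''_{jj}$ is
\[
{\cal M}n+{\cal M}B=n^*-(1-{\cal M})^2n^*.
\]
For $r>\xi+3$ the fourth difference on the right is $O(x/r^4)$. For $r\le\xi+5$ the second difference of $n^*$ is $O(x/\xi^2)$, except on the $O(\xi)$ sites next to the circles $r=\ell$ and $r=\xi$, where it is $O(x/\xi)$. The norms of $(1-{\cal M})^2n^*$ thus sum to $O(x)$, and $x\le1/\lambda$. Finally, $\sum_j|f_+^2-f_-^2|\lesssim(1+\ell^4)/\xi^2$. The traceless change $L_j$ still needed to reach Eq.~(\ref{target}) therefore satisfies
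\begin{equation}
\sum_j\|L_j\|\lesssim\delta+x\ell^4/\xi^2.
\label{left}
\end{equation}

For small $x$, both $K$ and $\bar\Gamma_{jj}-\frac12$ are small in operator norm. Hence $\frac14\le\Gamma''_{jj}\le\frac34$ and $u_j\equiv4\|L_j\|\le1$. Define
\begin{equation}
\Gamma_{jk}=\sqrt{1-u_j}\;\Gamma''_{jk}\sqrt{1-u_k}+\delta_{jk}\big(u_j\Gamma''_{jj}+L_j\big).
\end{equation}
The first term lies between $0$ and the diagonal operator $1-u$, and the second lies between $0$ and $u$. So $0\le\Gamma\le1$. Also $\Gamma_{jj}=\Gamma''_{jj}+L_j$, so Eq.~(\ref{con}) holds exactly. Each site or bond element has changed by $O(u_j+u_k)$, so the energy cost is bounded by a constant times the sum in Eq.~(\ref{left}). Adding this to Eqs.~(\ref{sea}), (\ref{avg}) and (\ref{rot}), multiplying by $J$ and including Eq.~(\ref{Ob}), we obtain Eq.~(\ref{main}). This completes the proof.

What does the result mean for the cuprates? The Kosterlitz-Thouless temperature is of order $\rho_0$, so at fixed $t/J$ the ratio $E_c/T_c$ is bounded above as $x\to0$. This is the condition set in Ref.~\cite{Lee}. The result also bears on the competition with the $hc/e$ vortex. If we accept the London estimate $4\pi\rho_0\ln(R\sqrt x)+O(xt)$ for the latter, two $hc/2e$ vortices are cheaper once $R$ exceeds a multiple of $1/x$. With a core energy $J\sqrt x$ this would require $\ln R\gtrsim J/(t\sqrt x)$.

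The depleted core carries a charge of order $e$, which a long range Coulomb force would resist. One may then keep the hole density uniform, as Lee and Wen do, by taking $f_-=(2-f_+^2)^{1/2}$. The proof goes through unchanged, with $x\xi^2$ in place of the last term of Eq.~(\ref{main}). For $\xi$ of order one it gives $E_c\le\pi\rho_0\ln(1/x)+Cx(t+J)$, still far below $J\sqrt x$ at small $x$.

Orbital currents play a smaller role than one might expect. The bound (\ref{Ec}) holds even for $\ell=0$, where $|\beta_+|=|\beta_-|$ everywhere. That state is not optimal. Giving $\beta_-$ a small positive value at the origin lowers the hopping energy to first order, while the last step of the proof restores the constraint at second order. So staggered currents are favored in the core, but the vortex does not need them in order to be cheap. What the construction uses is the U(1) invariance of the staggered flux links, which allows the internal flux to spread. A weak staggered signal in neutron scattering or $\mu$SR would therefore not rule out these vortices. The wide flux tube suggests a more direct test, the staggered modulation of the bond density of states outside the core predicted in Ref.~\cite{KLW}.

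Finally, we should be clear about the scope of the theorem. It is an upper bound, and we have neither evaluated $C$ nor shown that the radii $x^{-1/4}$, $x^{-1/2}$ and $x^{-1}$ are the optimal ones. It applies to the mean field theory at $T=0$ and does not include fluctuations of the gauge field. Like the earlier estimates, it takes the uniform $d$-wave state as its reference and does not address the stability of that state against dimerization \cite{DK} or N\'eel order. Our vortex gains nothing from either, since it keeps the magnitude of every link fixed and has no spin order.

\end{document}
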